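\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\Ga}{\Gamma}
\newcommand{\cA}{\mathcal A}
\newcommand{\de}{\delta}

\begin{document}

\title{The plane evolute, straightened out}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Piene, Riener and Shapiro gave lower bounds, for real plane curves of degree $d$, on the maximal
1) $\bR$-degrees of the evolute and of the curve of normals;
2) number of vertices;
3) number of diameters;
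4) number of crunodes of the evolute.
We give a short proof in which the evolute and the curve of normals themselves degenerate to line arrangements. It uses only the implicit function theorem and B\'ezout's theorem. It also raises the bound for the $\bR$-degree of the evolute from $d(d-2)$ to $d(d-1)$. The fourth bound, whose printed formula needs a correction, is improved by a factor of four.
\end{abstract}

\maketitle

\section{Short account of earlier work}

The complex geometry of evolutes is classical. For a generic plane curve of degree $d$, Salmon \cite{Sa} found that the evolute has degree $3d(d-1)$ and that its dual, the curve of normals, has degree $d^2$; see \cite{Pi} for a modern treatment. Piene, Riener and Shapiro \cite{PRS} asked how many of the corresponding intersection points and singularities can be real. Their lower bounds rest on Klein's curves with many real inflection points \cite{Kl}, on Brusotti's theorem about independent smoothing of nodes \cite{Br}, on a uniform asymptotic formula for the curvature near a smoothed node, and on a separate geometric analysis for each bound. We know of no other proof.

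Below, these tools are replaced by two local computations, each of which has predecessors. The first concerns a smoothed line arrangement. This curve, the count of its vertices by nodes and edges, and the \emph{derived arrangement} all come from \cite{PRS}, where the last is used to count diameters. We observe that the derived arrangement, taken three times, is the limit of the evolute. This is a local form of Salmon's rule that a node lowers the degree of the evolute by six. The cube-root rescaling that exhibits it is known from the study of nodal degenerations, see e.g.\ \cite[Lemma~6.3]{LPT}.

The second computation concerns a curve flattened onto a line. Flattening is an old device of enumerative geometry, see \cite{FKM}, and nearly degenerate conics are used to produce real solutions in \cite{RTV}. The sharp turns of a flattened curve behave like the cusps in Siersma's paper \cite{Si}, where each cusp yields a generalized normal and each pair of cusps a generalized double normal.

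\section{Basic notions and the bounds under consideration}

Let $\Ga\subset\bR^2$ be a real-algebraic curve and $\Ga^\bC$ its complexification. The \emph{evolute} $E_\Ga$ is the Zariski closure of the set of centers of curvature of $\Ga$. For a graph $y=y(x)$ the center of curvature is
\begin{equation}\label{eq:center}
X=x-\frac{y'(1+y'^2)}{y''},\qquad Y=y+\frac{1+y'^2}{y''}.
\end{equation}
The \emph{curve of normals} $N_\Ga$ is the Zariski closure of the set of normal lines in the dual projective plane.

The \emph{$\bR$-degree} of a curve is the largest number of real points in which a transversal real line meets it. A \emph{crunode} is an ordinary double point with two real branches. A \emph{diameter} of $\Ga$ is a chord normal to $\Ga$ at both ends. A \emph{vertex} is a critical point of the curvature; as in \cite{PRS}, real cusps of $E_\Ga$ are counted by the vertices of $\Ga$.

\begin{theorem}\label{th:main}
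For every $d\ge2$ there are nonsingular real-algebraic curves $\Ga$ and $\Ga'$ of degree $d$ such that:
\begin{itemize}
\item[\rm(1)] $\bR\deg(E_\Ga)\ge d(d-1)$, and $\bR\deg(N_{\Ga'})=d^2$, which is the largest possible value;
\item[\rm(2)] $\Ga$ has at least $d(2d-3)$ vertices;
\item[\rm(3)] $N_{\Ga'}$ has at least $\binom{d(d-1)}2=\frac12d^4-d^3+\frac12d$ crunodes, each giving a diameter of $\Ga'$;
\item[\rm(4)] $E_\Ga$ has at least $\frac12d^2(d-1)(d-2)$ crunodes.
\end{itemize}
\end{theorem}

Items (1)--(3) contain the bounds of \cite[Propositions 4.1, 4.3, 5.1 and 6.5]{PRS}. Item (4) replaces Proposition~7.1 there. The formula printed in that proposition is false for large $d$, and (4) is at least four times the bound given by the accompanying argument, see Remark~\ref{rm:printed}. All numbering and formulas quoted from \cite{PRS} refer to the arXiv version of October 2021. The four items are proved in Sections \ref{sec:rdeg}--\ref{sec:cru}.

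\section{Preliminaries on curves close to line arrangements}

\subsection{Degrees}
Let $\Ga=\{f=0\}$ have degree $d$. Put $S=f_x^2+f_y^2$ and $W=f_y^2f_{xx}-2f_xf_yf_{xy}+f_x^2f_{yy}$. The normal and the center of curvature at $(x,y)$ have homogeneous coordinates
\[(f_y:-f_x:yf_x-xf_y)\quad\text{and}\quad(xW-f_xS:yW-f_yS:W).\]
These polynomials have degrees at most $d$ and $3d-3$, so B\'ezout's theorem gives
\begin{equation}\label{eq:deg}
\deg N_\Ga\le d^2,\qquad \deg E_\Ga\le 3d(d-1).
\end{equation}

\subsection{Sheets}
Let $K_\de$ be a family of real projective plane curves, defined for small $\de>0$.

\begin{definition}
Let $z$ be a real point of a real line $\ell$. Take real affine coordinates $(s,w)$ with $\ell=\{w=0\}$ and $z=(s_0,0)$. A \emph{sheet} of $K_\de$ along $\ell$ at $z$ is a graph $w=\varphi(s,\de)$ contained in $K_\de^\bC$, where $\varphi$ is holomorphic near $(s_0,0)$ and $\varphi(s,0)\equiv0$. The sheet is \emph{real} if $\varphi$ is real for real arguments. Sheets are \emph{disjoint} if their graphs over a fixed disk around $s_0$ are disjoint for all small $\de>0$.
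\end{definition}

\begin{lemma}\label{lm:sheets}
Let $\ell_1,\dots,\ell_n$ be distinct real lines, and let $m_1,\dots,m_n$ be positive integers with $\deg K_\de\le\sum m_i$. Suppose that $K_\de$ has $m_i$ disjoint sheets along $\ell_i$ at all but finitely many real points of $\ell_i$, and call these points \emph{good} for $\ell_i$. Then the following holds for small $\de$.
\begin{itemize}
\item[\rm(i)] If a real line crosses $\ell_1,\dots,\ell_n$ at $n$ distinct good points, and $r$ of the sheets at these points are real, then $\bR\deg(K_\de)\ge r$.
\item[\rm(ii)] If $z$ lies on exactly two of the lines, is good for both, and one sheet along each is real at $z$, then these two sheets cross at a crunode $z_\de$ of $K_\de$, and $z_\de\to z$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By the implicit function theorem, the real sheets cross the line transversally at $r$ distinct real points. These crossings survive a small move making the line transversal to all of $K_\de$.

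(ii) For the same reason, the two real sheets cross transversally at a real point $z_\de\to z$. We must exclude further branches, real or complex, through $z_\de$. Choose a real line $L$ through $z$ crossing every $\ell_i$ at a good point. Choose lines $L_\de\to L$ through $z_\de$ that are not components of $K_\de$. Each of the $\sum m_i$ sheets at the points $L\cap\ell_i$ meets $L_\de$, and they are distinct branches of $K_\de^\bC$. By B\'ezout's theorem no other branch meets $L_\de$. Among these sheets only the two chosen ones pass through $z_\de$: the others at $z$ are disjoint from one of them, and the rest stay away from $z$.
\end{proof}

\subsection{The evolute of a smoothed line arrangement}\label{ss:E}
Let $\cA=\{G=0\}$ consist of $d$ real lines $\ell_1,\dots,\ell_d$, no two parallel and no three concurrent, where $G$ is the product of their equations. For $i\ne j$, let $v_{ij}=\ell_i\cap\ell_j$, and let $n_{ij}$ be the line through $v_{ij}$ perpendicular to $\ell_i$. These $d(d-1)$ lines are distinct and form the \emph{derived arrangement}. Two of them are parallel exactly when their first indices agree.

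Fix a real polynomial $H$ of degree at most $d$ which vanishes at no node $v_{ij}$, and set
\[\Ga_\de=\{G=\de^3H\}.\]
For Theorem~\ref{th:main} the case $H=1$ suffices. In orthonormal coordinates with $x$-axis $\ell_i$ and $y$-axis $n_{ij}$, the equation of $\Ga_\de$ near $v_{ij}$ is
\begin{equation}\label{eq:node}
G/H=y\,(x+\beta y)\,U(x,y)=\de^3,\qquad U(0,0)=1/c\ne0,
\end{equation}
with $U$ real and analytic. In the local coordinates $\xi=(x+\beta y)U$ and $y$, this is the hyperbola $\xi y=\de^3$. The nodes are the only singular points of $\cA$ in $\bC P^2$, so $\Ga_\de$ is nonsingular for small $\de>0$.

\begin{lemma}\label{lm:E}
At every point of $n_{ij}\subset\bR^2$ other than $v_{ij}$, the evolute of $\Ga_\de$ has three disjoint sheets along $n_{ij}$, one of which is real.
\end{lemma}

\begin{proof}
Substitute $x=\de t$, $y=\de^2u$ in \eqref{eq:node}. This gives $u\,(t+\beta\de u)\,U(\de t,\de^2u)=1$. Near any complex $t\ne0$, the implicit function theorem provides a solution $u=c/t+O(\de)$, holomorphic in $(t,\de)$. Hence
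\begin{equation}\label{eq:der}
\frac{dy}{dx}=\de\Bigl(-\frac c{t^2}+O(\de)\Bigr),\qquad
\frac{d^2y}{dx^2}=\frac{2c}{t^3}+O(\de),
\end{equation}
and \eqref{eq:center} becomes
\[X=\de\Bigl(\frac{3t}2+O(\de)\Bigr),\qquad Y=\frac{t^3}{2c}+O(\de).\]
Near a real value $Y\ne0$ we can solve the second equation for $t$ in three ways. We get the sheets $X=\de\bigl(\frac32\sqrt[3]{2cY}+O(\de)\bigr)$, one for each cube root. They are disjoint, and the real cube root gives a real sheet.
\end{proof}

By \eqref{eq:deg}, Lemma~\ref{lm:sheets} applies to $E_{\Ga_\de}$ and the lines $n_{ij}$, each with multiplicity $3$.

\subsection{The normals of a flattened curve}\label{ss:N}
Let $C=\{f=0\}$ be a nonsingular real curve of degree $d$. A \emph{fold} of $C$ is a real point where $f=f_y=0$ and $f_{yy}\ne0$, that is, a point of simple vertical tangency. Folds are transversal solutions of $f=f_y=0$, so they persist under small real perturbations of $f$.

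Call $a\in\bR$ \emph{regular} if the line $x=a$ meets $C^\bC$ in $d$ distinct points $(a,y_k(a))$ with distinct slopes $y_k'(a)$. This condition is the nonvanishing of a discriminant and of the rational function $\prod_{k\ne l}(y_k'-y_l')$. Thus if one value is regular, then all but finitely many are.

\begin{lemma}\label{lm:C}
There is a nonsingular real curve $C$ of degree $d$ such that:
\begin{itemize}
\item[\rm(i)] $C$ has $d(d-1)$ folds, with distinct abscissae;
\item[\rm(ii)] over some regular value $a$, all $d$ points of $C^\bC$ are real;
\item[\rm(iii)] no three folds are collinear.
\end{itemize}
\end{lemma}

\begin{proof}
Take a real polynomial $P$ of degree $d$ with $d$ simple real roots and distinct critical values. (The latter is achieved by adding a small linear term.) For large $M$ put
\[f=P(y)-MP(x).\]
For each of the $d-1$ roots $\tau$ of $P'$, the equation $P(x)=P(\tau)/M$ has $d$ simple real solutions, and different $\tau$ give different solutions. This proves (i). Since $y^d=Mx^d$ gives $d$ distinct points at infinity, it also proves nonsingularity.

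For $x$ near a root of $P$, all $d$ solutions $y_k(x)$ are real, distinct and nonconstant. If $y_k'\equiv y_l'$ with $k\ne l$, then the constant $y_k-y_l$ would be a period of $P$. Hence (ii) holds.

These properties survive small perturbations, and so does the noncollinearity of three folds. It therefore suffices to break up one collinear triple $p,q,r$ by an arbitrarily small perturbation. Such a triple can occur only for $d\ge3$, and its line $\{L=0\}$ is not vertical. Add $\epsilon\,(x-x_p)(x-x_q)L$ to $f$. The finite set $C\cap\{L=0\}$ is unchanged, and $p,q$ remain folds, but now $f_y(r)\neq0$. So the third fold has left the line.
\end{proof}

Fix such a curve, and let $\Ga'_\de$ be its image under $(x,y)\mapsto(x,\de y)$. Pull the normals of $\Ga'_\de$ back by this map. At a point $(x,y)\in C$ with tangent vector $(\dot x,\dot y)$ we obtain the line
\begin{equation}\label{eq:normal}
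\dot x\,(X-x)+\de^2\dot y\,(Y-y)=0.
\end{equation}
These lines form a curve $N_\de$ in the dual plane, which differs from $N_{\Ga'_\de}$ by a real projective transformation. For a point $p$, denote by $p^\vee$ the pencil of lines through $p$, and denote by $V$ the pencil of vertical lines. Both are lines in the dual plane.

\begin{lemma}\label{lm:N}
{\rm(i)} If $p$ is a fold, then $N_\de$ has a real sheet along $p^\vee$ at every nonvertical real line through $p$. The feet of the normals in this sheet tend to $p$.

{\rm(ii)} If $a$ is regular, then $N_\de$ has $d$ disjoint sheets along $V$ at the line $X=a$, one for each point of $C^\bC$ over $a$. Real points give real sheets.
\end{lemma}

\begin{proof}
(i) Write nonvertical lines as $Y-y_p=s(X-x_p)+w$. Near $p$ the curve is a graph $x=x(y)$ with $x'(y_p)=0\ne x''(y_p)$. The line \eqref{eq:normal} has slope $s$ when $x'(y)=-\de^2s$. This equation has a real-analytic solution $y=y_p+O(\de^2)$, and then $w=y-y_p-s(x-x_p)=O(\de^2)$.

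(ii) Write nonhorizontal lines as $X+wY=s$. On the branch $y_k(x)$, the line \eqref{eq:normal} has $w=\de^2y_k'(x)$ and $s=x+\de^2y_k(x)y_k'(x)$. Solving for $x$ gives the sheets $w=\de^2\bigl(y_k'(s)+O(\de^2)\bigr)$. They are disjoint because the slopes $y_k'(a)$ are distinct.
\end{proof}

Since $d(d-1)+d=d^2$, Lemma~\ref{lm:sheets} applies to $N_\de$, with multiplicity $1$ for the pencils $p^\vee$ of the folds and multiplicity $d$ for $V$.

From now on $\de>0$ is sufficiently small. The curves of Theorem~\ref{th:main} are $\Ga'=\Ga'_\de$ and $\Ga=\Ga_\de$, with $H=1$ and $\cA$ as in Lemma~\ref{lm:generic}.

\section{On the $\bR$-degrees of the evolute and of its dual}\label{sec:rdeg}

\begin{proposition}
We have $\bR\deg(E_{\Ga_\de})\ge d(d-1)$ and $\bR\deg(N_{\Ga'_\de})=d^2$. In particular, $d^2$ distinct real normals of $\Ga'_\de$ pass through one point.
\end{proposition}

\begin{proof}
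A general real line crosses the lines $n_{ij}$ at $d(d-1)$ distinct points of $\bR^2$, none of them a node of $\cA$. Lemmas \ref{lm:E} and \ref{lm:sheets}(i) give the first claim.

Take $a$ as in Lemma~\ref{lm:C}(ii), and a point $z=(a,b)$ lying on no line through two folds. No fold has abscissa $a$, so $z^\vee$ crosses $V$ and the pencils $p^\vee$ at distinct points. By Lemma~\ref{lm:N} all $d^2$ sheets at these points are real. Now use Lemma~\ref{lm:sheets}(i) and \eqref{eq:deg}.
\end{proof}

\section{On the number of real vertices}

The nodes cut $d(d-2)$ bounded edges out of $\cA$. Call such an edge \emph{respected} if $H$ has the same sign at its two ends; this agrees with the notion in \cite{PRS}.

\begin{proposition}
The number of vertices of $\Ga_\de$ is at least $d(d-1)$ plus the number of respected edges. For $H=1$ it is at least $d(2d-3)$.
\end{proposition}

\begin{proof}
Around each node $v$ fix a small square in the coordinates $(\xi,y)$ of \S\ref{ss:E}. In it, $\Ga_\de$ consists of the two arcs of $\xi y=\de^3$, which we call \emph{corners}. Away from the nodes, $\Ga_\de$ converges to $\cA$ with all derivatives on compact sets. Hence along each bounded edge an arc of $\Ga_\de$ joins two corners. The curvature tends to zero on these arcs and at both ends of every corner.

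Let $k$ be the curvature, counted as positive when $\Ga_\de$ bends towards the side $G>\de^3H$, and let $\sigma_v$ be the sign of $H(v)$. Consider the point $(\de t,\de^2u)$ from the proof of Lemma~\ref{lm:E}, with $t\ne0$ real and fixed. There $\partial_y(G/H)=\de\,(t/c+O(\de))$, which by \eqref{eq:der} has the sign of $d^2y/dx^2$. So the curve bends towards the side $G/H>\de^3$, and
\[\sigma_vk\longrightarrow 2|c|/|t|^3\qquad(\de\to0).\]
Fix $t$ so that this limit exceeds $1$. The values $t$ and $-t$ give opposite signs of $y$, hence one point on each corner at $v$. Therefore on each corner $\sigma_vk$ attains its maximum at an interior point, and this maximum exceeds $1$. Marking one such point per corner, we get $2\binom d2=d(d-1)$ vertices.

For a respected edge $vw$, follow $\Ga_\de$ along the edge from the marked point near $v$ to the marked point near $w$. The function $\sigma_vk=\sigma_wk$ exceeds $1$ at both ends and is less than $1$ somewhere in between, so it has an interior minimum. These open arcs are pairwise disjoint and contain no marked points, so each gives a new vertex. For $H=1$ all $d(d-2)$ bounded edges are respected.
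\end{proof}

\section{On the number of real diameters}

\begin{proposition}
The curve $N_{\Ga'_\de}$ has at least $\binom{d(d-1)}2$ crunodes, each giving a diameter of $\Ga'_\de$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lm:C}, the line through two folds $p,q$ is not vertical and contains no third fold. As a point of the dual plane, it lies on $p^\vee$ and $q^\vee$ and on none of our other pencils. Lemmas \ref{lm:N}(i) and \ref{lm:sheets}(ii) give a crunode of $N_\de$ tending to it. This crunode is a normal with two real feet, one near $p$ and one near $q$. Different pairs of folds give different limits, hence different crunodes.
\end{proof}

\section{On the number of crunodes of the evolute}\label{sec:cru}

\begin{lemma}\label{lm:generic}
One can choose $\cA$ so that no three of the lines $n_{ij}$ have a common point in $\bR^2$.
\end{lemma}

\begin{proof}
Start with an arrangement in which no two lines are perpendicular. It suffices to destroy one concurrent triple by an arbitrarily small move. The first indices in such a triple are distinct, so we may assume that $n_{1a},n_{2b},n_{3c}$ meet at $z$. If $1\notin\{a,b,c\}$, then a small parallel displacement of $\ell_1$ moves $n_{1a}$ off $z$ and fixes the other two lines. The same applies to the indices $2$ and $3$.

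Up to renumbering, only the triple $n_{12},n_{23},n_{31}$ remains. Here $v_{12},v_{23},v_{31}$ would be the points of $\ell_1,\ell_2,\ell_3$ nearest to $z$. This gives $|z-v_{12}|<|z-v_{31}|<|z-v_{23}|<|z-v_{12}|$, which is absurd.
\end{proof}

\begin{proposition}\label{pr:cru}
For such $\cA$, the evolute of $\Ga_\de$ has at least $\frac12d^2(d-1)(d-2)$ crunodes.
\end{proposition}

\begin{proof}
The derived arrangement consists of $d$ families of $d-1$ parallel lines, so it has $\binom d2(d-1)^2$ double points in $\bR^2$. Exactly $\binom d2$ of them are nodes $v_{ij}=n_{ij}\cap n_{ji}$ of $\cA$. By Lemmas \ref{lm:E} and \ref{lm:sheets}(ii), each of the other $\binom d2d(d-2)$ points gives a crunode.
\end{proof}

\begin{remark}\label{rm:printed}
The lower bound printed in \cite[Proposition~7.1]{PRS} is $(\lfloor\frac{d-2}2\rfloor+d-2)^4-\frac12$. It cannot hold for all $d$. For $d=100$ it equals $147^4-\frac12>4.66\cdot10^8$. But by \eqref{eq:deg} the evolute then has degree at most $29700$, and so at most $\binom{29700}2<4.42\cdot10^8$ singular points.

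The argument given there counts the pairwise intersections of $m=d-2+\lfloor\frac{(d-2)^2}2\rfloor$ pseudo-lines. The bound it yields is thus $\binom m2\le\frac18d^2(d-2)^2$, and Proposition~\ref{pr:cru} gives at least four times as much.
\end{remark}

\section{Some final remarks}

\noindent{\bf 1.} The first question in \cite[\S9]{PRS} asks for a piecewise linear object that could serve as the evolute of a line arrangement. For the smoothings $G=\de^3H$, Lemma~\ref{lm:E} and \eqref{eq:deg} identify the limit of the evolutes as the derived arrangement taken three times, whatever the choice of $H$.

\noindent{\bf 2.} For $d=3$, items (2) and (4) of Theorem~\ref{th:main} give $9$ cusps and $9$ crunodes. The same numbers were found by computer for the smoothed triangle in \cite[\S8, Example VI]{PRS}.

\noindent{\bf 3.} The method gives no upper bounds beyond the complex ones. In particular, it does not decide whether the leading coefficients $1$, $2$ and $\frac12$ for the $\bR$-degree, the cusps and the crunodes of the evolute are optimal.

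\begin{thebibliography}{FKM}

\bibitem[Br]{Br} L.~Brusotti, \emph{Sulla ``piccola variazione'' di una curva piana algebrica reale}, Rend. Accad. Lincei (5) \textbf{30} (1921), 375--379.

\bibitem[FKM]{FKM} W.~Fulton, S.~Kleiman and R.~MacPherson, \emph{About the enumeration of contacts}, in: Algebraic Geometry -- Open Problems, Lecture Notes in Math. 997, Springer, 1983, 156--196.

\bibitem[Kl]{Kl} F.~Klein, \emph{Eine neue Relation zwischen den Singularit\"aten einer algebraischen Curve}, Math. Ann. \textbf{10} (1876), 199--209.

\bibitem[LPT]{LPT} M.~Lee, A.~Patel and D.~Tseng, \emph{Equivariant degenerations of plane curve orbits}, arXiv:1903.10069.

\bibitem[Pi]{Pi} R.~Piene, \emph{Envelopes and evolutes}, J. Singul. \textbf{29} (2026), 53--65.

\bibitem[PRS]{PRS} R.~Piene, C.~Riener and B.~Shapiro, \emph{Return of the plane evolute}, arXiv:2110.11691; published in Ann. Inst. Fourier \textbf{75} (2025), no.~4, 1685--1751.

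\bibitem[RTV]{RTV} F.~Ronga, A.~Tognoli and T.~Vust, \emph{The number of conics tangent to five given conics: the real case}, Rev. Mat. Univ. Complut. Madrid \textbf{10} (1997), 391--421.

\bibitem[Sa]{Sa} G.~Salmon, \emph{A treatise on the higher plane curves}, 3rd ed., Chelsea, New York, 1960.

\bibitem[Si]{Si} D.~Siersma, \emph{Distance, normals and double normals for real plane curves with singularities}, arXiv:2606.08072.

\end{thebibliography}

\end{document}
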